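\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HH}{\mathcal H}

\begin{document}

\begin{center}
{\large\bf Sharp two-sided bounds for the frequencies of Laplace's tidal equations\\ at all rates of rotation.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- Laplace's tidal equations on the sphere depend on a rotation parameter $c$. Their frequencies are understood for small and for large $c$. In between, they have been described by numerical computation and by formal approximations with prolate spheroidal wave functions. We prove that this description is valid for all $c$. For every wavenumber $m\neq0$, each frequency $\sigma$ other than that of the Kelvin wave satisfies $c^2\sigma^2-m/\sigma=\chi_n(\nu)$, where $\chi_n(\nu)$ is a prolate spheroidal eigenvalue of real order $\nu$. The order lies between $\sqrt{m^2+1}$ and $|m+1|$ for gravity waves, and between $\sqrt{m^2+1}$ and $|m|$ for Rossby waves. None of these end points can be improved. We also show that the classical choice $\nu=|m|$ for Rossby waves has an error less than $3$, find the exact number of zeros of the meridional velocity of every mode, and give explicit bounds for the Kelvin and Yanai frequencies.

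\section{Introduction}

Laplace's tidal equations govern the small oscillations of a thin layer of fluid on a rotating sphere. They give the horizontal structure of atmospheric tides, of planetary waves, and of the low frequency oscillations of rotating stars. Let $\vartheta$ be the longitude, $\varphi$ the latitude, $\mu=\sin\varphi$, and let the time $\tau$ be measured in units of $(2\Omega)^{-1}$, where $\Omega$ is the rate of rotation. The velocity $(u,v)$ and the scaled elevation $h$ satisfy
\begin{equation}\label{LTE}
\partial_\tau u-\mu v+\frac{\partial_\vartheta h}{\cos\varphi}=0,\qquad
\partial_\tau v+\mu u+\partial_\varphi h=0,\qquad
c^2\partial_\tau h+\frac{\partial_\vartheta u+\partial_\varphi(v\cos\varphi)}{\cos\varphi}=0 .
\end{equation}
Here $c>0$ is twice the equatorial speed of the sphere divided by the speed of long gravity waves, and $c^2$ is called Lamb's parameter. A Hough mode is a nonzero solution that is proportional to $e^{i(m\vartheta-\sigma\tau)}$, $m\in\mathbb Z$, and has finite energy $\int(|u|^2+|v|^2+c^2|h|^2)$. The frequency $\sigma$ is real. By complex conjugation it is enough to consider $\sigma>0$, so that the mode travels eastward if $m>0$ and westward if $m<0$.

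Two limits are classical. For $c\to0$, Margules \cite{Margules} and Hough \cite{Hough} found gravity waves, with $c^2\sigma^2\approx l(l+1)$, and Rossby waves, with $-m/\sigma\approx l(l+1)$, where $l\ge|m|$ is an integer. For $c\to\infty$, the modes concentrate at the equator, and Matsuno's theory \cite{Matsuno} gives
\begin{equation}\label{Lambda}
\Lambda(\sigma):=c^2\sigma^2-\frac m\sigma\approx(2n+1)c+m^2 .
\end{equation}
Longuet-Higgins \cite{LH68} connected the two limits by extensive computations. Further asymptotic formulas are in \cite{BZ,Miles,Paldor,Townsend}. The underlying singular boundary value problem, including the simplicity of its eigenvalues, was studied by Homer \cite{Homer}.

For intermediate $c$, such as the value $c\approx3$ of the barotropic atmosphere, there is no solution in closed form, and one turns to prolate spheroidal wave functions. For real $\nu\ge0$, let $\chi_0(\nu)<\chi_1(\nu)<\cdots$ be the eigenvalues, with bounded eigenfunctions on $(-1,1)$, of
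\begin{equation}\label{Lnu}
\mathcal L_\nu=-\frac{d}{d\mu}(1-\mu^2)\frac{d}{d\mu}+\frac{\nu^2}{1-\mu^2}+c^2\mu^2 .
\end{equation}
The use of $\chi_n(|m|)$ as an approximation of $|m|/\sigma$, or of $\Lambda(\sigma)$, goes back to Longuet-Higgins \cite{LH65}; see also \cite{Dickinson,MO}. It is the dispersion relation of quasi-geostrophic theory on the whole sphere \cite{STS,Verkley}. Exact reductions to \eqref{Lnu} are known for $m=0$ and for $\sigma=1$ \cite{MKO}. Comparison with computed frequencies indicates that the approximation is good for Rossby waves whatever the value of $c$ \cite{Muller,Verkley}. As far as we know, this has remained a numerical observation, and no bound for the error has been proved that is valid for all $c$, either for Rossby or for gravity waves.

A related question is how to label the modes. M\"uller and O'Brien \cite{MO}, and recently Perez, Leclerc, Laibe and Delplace \cite{Perez}, observed that for eastward modes $v$ has two more zeros than Matsuno's theory predicts. In \cite{Perez} this count is obtained numerically for finite $c$. It is used there to conclude that, on the sphere, there is no net flow of modes from the Rossby band to the gravity band, in contrast with the topological index $2$ found in \cite{DMV} for the equatorial plane.

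We settle both questions. We first prove that the observed numbers of zeros are correct for all $c$ and all $m\ne0$. This defines a Kelvin frequency $\sigma^K$, gravity frequencies $\sigma_n^G$ and Rossby frequencies $\sigma_n^R$. Our main result is that, for every $c>0$,
\begin{equation}\label{main}
\begin{aligned}
\chi_n(\sqrt{m^2+1})&<\Lambda(\sigma_n^G)<\chi_n(m+1), && m>0,\ n\ge0,\\
\chi_n(|m|-1)&<\Lambda(\sigma_n^G)<\chi_n(\sqrt{m^2+1}), && m<0,\ n\ge1,\\
\chi_n(|m|)&<\Lambda(\sigma_n^R)<\chi_n(\sqrt{m^2+1}), && m<0,\ n\ge0 .
\end{aligned}
\end{equation}
The three bounds of integer order are attained in the limit $c\to0$, and the three bounds of order $\sqrt{m^2+1}$ are attained in the limit $c\to\infty$. We also obtain the uniform error bounds
\begin{equation}\label{errors}
0<\Lambda(\sigma_n^R)-\chi_n(|m|)<3,\qquad\quad \big|\Lambda(\sigma_n^G)-\chi_n(|m+1|)\big|<6|m| .
\end{equation}
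No numerical computation enters the proofs.

The basic tool is Sturm's theorem, applied to a Liouville normal form whose remainder has a known sign. This technique was used by Bonami and Karoui \cite{BK} to bound $\chi_n(0)$ for all $c$; see also Osipov \cite{Osipov}. Two difficulties arise for \eqref{LTE}. First, the usual scalar equations for $v$ and for $h$ have apparent singularities at real latitudes. We avoid them, for gravity waves, by a suitable combination of $v$ and $h$. Second, three of the six inequalities in \eqref{main} do not follow from the sign of the remainder. For these we dilate the spheroidal function before the comparison, which is a finite version of the virial argument.

The paper has three more sections. Section 2 contains the normal forms, the count of zeros, and the bounds for the Kelvin and Yanai waves. In Section 3 we prove \eqref{main} and \eqref{errors}. Section 4 treats the two limits and shows that \eqref{main} is sharp.

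Throughout, $m\ne0$. We use the Mercator coordinate $y\in\mathbb R$, given by $\mu=\tanh y$, and a prime denotes $d/dy$. We write
\[
z=\mu^2,\quad t=1-z=\mu',\quad \lambda=c^2\sigma^2,\quad b=m/\sigma,\quad \Lambda=\lambda-b,\quad g=m^2-\lambda t,\quad M=|m|,\quad B=|b| .
\]

\section{Normal forms and zeros of the Hough modes.}

Let $U$, $-iV$ and $h$ be the amplitudes of $u\cos\varphi$, $v\cos\varphi$ and of the elevation. Then \eqref{LTE} becomes
\begin{equation}\label{sys}
\sigma U=\mu V+mh,\qquad h'=\sigma V-\mu U,\qquad V'=mU-\sigma c^2th ,
\end{equation}
and the energy is a multiple of $\int(U^2+V^2+c^2th^2)\,dy$. Differentiating the first equation gives
\begin{equation}\label{eqU}
mU'=qV-\sigma c^2\mu tU,\qquad q=m^2+t(c^2z+b).
\end{equation}
The pole $\mu=1$ is a regular singular point, with exponents $\pm M/2$ in the variable $t$. Up to a factor, only one solution has finite energy near this pole. It is $t^{M/2}$ times a power series in $t$, it depends continuously on $\sigma$, and we normalize it by
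\begin{equation}\label{pole}
(U,V,h)=t^{M/2}\Big[\Big(-\sgn m,\ 1,\ -\frac{\sigma+\sgn m}{M}\Big)+O(t)\Big],\qquad y\to+\infty .
\end{equation}
From now on $(U,V,h)$ denotes this solution, for any $\sigma>0$. Since $(U,-V,h)(-y)$ also solves \eqref{sys}, the number $\sigma$ is a frequency if and only if $V(0)h(0)=0$. In that case the mode is unique up to a factor, and $V$ is even or odd.

For $a\in\mathbb R$ put $Z_a=V+a\mu h$. Eliminating $U$ from \eqref{sys}, we get
\begin{equation}\label{sysZ}
Z_a'=AZ_a+\frac{\HH_a}{\sigma}\,h,\qquad h'=-Ah+\frac{\sigma^2-z}{\sigma}\,Z_a,
\end{equation}
where
\[
A=\mu\Big(b+a\,\frac{\sigma^2-z}{\sigma}\Big),\qquad
\HH_a=t\,(m^2-\lambda+a\sigma)+z\,(m^2-2ma-a^2\sigma^2+a^2z).
\]
In particular $Z_0=V$ and $\HH_0=g$. The other important value of $a$ is $a_1=m/(1+\sigma)$, for which
\begin{equation}\label{a1}
\HH_{a_1}=-t\,(d+\beta^2z),\qquad \beta=|a_1|=\frac M{1+\sigma},\qquad d=\lambda-m^2-a_1\sigma .
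\end{equation}
These two choices lead to the following Liouville normal forms.

\begin{proposition}\label{normal}
{\rm(i)} On an interval where $g\ne0$, the function $Y=V/\sqrt{|g|}$ solves
\begin{equation}\label{NF0}
Y''+\big[t(\Lambda-c^2z+R_0)-m^2\big]Y=0,\qquad R_0=\frac\lambda g\Big(1+2bz-\frac{3m^2z}{g}\Big).
\end{equation}
{\rm(ii)} If $d>0$, the function $Y=Z_{a_1}/\sqrt{t(d+\beta^2z)}$ solves, on the whole line,
\begin{equation}\label{NF1}
Y''+\big[t(\Lambda-c^2z+R_1)-(m+1)^2\big]Y=0,
\end{equation}
where, with $w=\beta^2/(d+\beta^2z)$,
\begin{equation}\label{R1}
R_1=2a_1\Big(1+\frac z\sigma\Big)+2zw\Big(m+\frac{a_1t}{\sigma}\Big)+tw(1-3zw).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=\HH_a'/\HH_a$. By \eqref{sysZ}, the function $Z_a/\sqrt{|\HH_a|}$ solves $Y''+QY=0$ with
\[
Q=-A^2-\frac{(\sigma^2-z)\HH_a}{\sigma^2}-A'+A\ell+\frac{\ell'}2-\frac{\ell^2}4 .
\]
The sum of the first two terms is $t(\lambda-c^2z)-m^2-at(\sigma^2-z)/\sigma$. For $a=0$ we have
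\[
A=b\mu,\qquad \ell=\frac{2\lambda\mu t}{g},\qquad \frac{\ell'}2-\frac{\ell^2}4=\frac{\lambda t}{g}\Big(1-\frac{3m^2z}{g}\Big),
\]
and (i) follows. For $a=a_1$ we have $A=\mu(m+a_1t/\sigma)$ and $\ell=-2\mu+2\mu tw$. Since $dw/dz=-w^2$,
\[
A'=t\Big(m+\frac{a_1(1-3z)}\sigma\Big),\qquad \frac{\ell'}2-\frac{\ell^2}4=-1+t^2w(1-3zw).
\]
Adding the terms, and using $m=a_1+a_1\sigma$ and $b=a_1+a_1/\sigma$, we obtain (ii).
\end{proof}

We count zeros with Pr\"ufer's angle. (For a related use of zeros to classify the waves in a channel, see Iga \cite{Iga}.) Let $\theta(y)$ be the continuous polar angle of the vector $(V,h)$ such that $\theta(+\infty)\in(-\frac\pi2,\frac\pi2)$, and put $\Theta(\sigma)=\theta(0)$. The frequencies are the solutions of $\Theta(\sigma)\in\frac\pi2\mathbb Z$. Let $\theta_a(y)$ be the angle of $(Z_a,h)$ obtained from $\theta_0=\theta$ by continuity in $a$. Then $\theta_a(0)=\Theta$. As $h$ does not depend on $a$, the angles $\theta_a(y)$ and $\theta(y)$ either coincide with the same multiple of $\pi$ or lie in the same component of $\mathbb R\setminus\pi\mathbb Z$.

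\begin{lemma}\label{cross}
The function $\Theta$ is continuous and strictly decreasing. At a zero of $Z_a$ we have $\theta_a'=-\HH_a/\sigma$. Moreover, let $\alpha\in\frac\pi2+\pi\mathbb Z$ and $y_1<y_2$.
\begin{itemize}
\item If $\HH_a\ge0$ on $[y_1,y_2]$ and $\theta_a(y_2)>\alpha$, then $\theta_a(y_1)>\alpha$.
\item If $\HH_a\le0$ on $[y_1,y_2]$ and $\theta_a(y_2)<\alpha$, then $\theta_a(y_1)<\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For two values $\sigma_1,\sigma_2$, the system \eqref{sys} gives
\[
(V_1h_2-V_2h_1)'=(\sigma_2-\sigma_1)(U_1U_2+V_1V_2+c^2th_1h_2).
\]
Integrating over $(0,\infty)$ and letting $\sigma_2\to\sigma_1$, we find $d\Theta/d\sigma<0$. The formula for $\theta_a'$ follows from \eqref{sysZ}.

Suppose that the first implication fails, and let $y_0$ be the largest point of $[y_1,y_2)$ where $\theta_a=\alpha$. Just to the right of $y_0$ we have $Z_a/h=\cot\theta_a<0$. But $e^{-\int A}Z_a$ vanishes at $y_0$, and its derivative is $h$ times a nonnegative function. So $Z_a/h\ge0$ just to the right of $y_0$, a contradiction. The second implication is proved in the same way.
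\end{proof}

\begin{theorem}\label{zeros}
Let $c>0$ and $m\neq0$.
\begin{itemize}
\item[\rm(i)] If $m>0$, the positive frequencies form a sequence $\sigma^K<\sigma_0^G<\sigma_1^G<\cdots$ that tends to $\infty$. The function $V$ has exactly one zero for $\sigma^K$ and exactly $n+2$ zeros for $\sigma_n^G$. All of them lie in the band $\{g<0\}$.
\item[\rm(ii)] If $m<0$, the positive frequencies form a sequence $\cdots<\sigma_1^R<\sigma_0^R<\sigma_1^G<\sigma_2^G<\cdots$ that tends to $0$ on the left and to $\infty$ on the right. The function $V$ has exactly $n$ zeros for $\sigma_n^R$ and for $\sigma_n^G$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume first that $m>0$, or that $m<0$ and $\lambda\ge m^2$. Suppose that $V$ has a zero in $[0,\infty)$, and let $y_0$ be the last one. We claim that $\theta(y_0)=-\frac\pi2$.

If $m>0$, then $q>0$. By \eqref{eqU}, the function $U\exp(\int_0^y\sigma c^2\mu t/m)$ increases on every half-line $(y_1,\infty)$ on which $V>0$, and it tends to $0$. So, if $y_1\ge0$, we have $U<0$ and $h=(\sigma U-\mu V)/m<0$ on $[y_1,\infty)$. This proves the claim. It also shows that $-\frac\pi2<\Theta<0$ when $V$ has no zero in $[0,\infty)$.

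If $m<0$ and $\lambda\ge m^2$, then $d>0$ and $\HH_{a_1}<0$. By \eqref{pole}, $t^{-M/2}Z_{a_1}\to2\sigma/(1+\sigma)>0$, so $|\theta_{a_1}(+\infty)|<\frac\pi2$. Lemma \ref{cross} gives $\theta_{a_1}<\frac\pi2$ on $[0,\infty)$. If $\theta(y_0)$ were equal to $\frac\pi2$, we would have $h>0$ and $Z_{a_1}=a_1\mu h\le0$ at $y_0$, hence $\theta_{a_1}(y_0)\in[\frac\pi2,\pi)$. The claim follows.

The function $g$ increases on $[0,\infty)$. So the claim and Lemma \ref{cross}, with $a=0$, force $g(y_0)<0$. Thus every zero of $V$ in $[0,\infty)$ lies in $\{g<0\}$, and $\theta'>0$ at each of them. As $y$ decreases from $+\infty$ to $0$, the zeros therefore correspond to the successive values $\theta=-\frac\pi2,-\frac{3\pi}2,\dots$, each taken once.

In the remaining case, $m<0$ and $\lambda<m^2$, we have $g>0$ everywhere, and the zeros correspond in the same way to $\theta=\frac\pi2,\frac{3\pi}2,\dots$. In all cases we conclude, by parity, that $V$ has exactly $|j|$ real zeros when $\Theta=j\pi/2$.

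It remains to find the range of $\Theta$. If $m>0$, we have seen that $\Theta<0$ for all $\sigma$, and that $\Theta>-\frac\pi2$ when $\lambda\le m^2$. Now let $\sigma\to\infty$, or let $m<0$ and $\sigma\to0$. In both cases $\Lambda\to+\infty$, while $R_0$ stays bounded on $0\le\mu\le\frac12$. By \eqref{NF0}, the number of zeros of $V$ in this interval tends to infinity. So $\Theta\to-\infty$ in the first case and $\Theta\to+\infty$ in the second. The theorem follows, with
\begin{align*}
&\Theta(\sigma^K)=-\tfrac\pi2,\qquad \Theta(\sigma_n^G)=-(n+2)\tfrac\pi2 &&(m>0),\\
&\Theta(\sigma_n^R)=n\tfrac\pi2,\qquad \Theta(\sigma_n^G)=-n\tfrac\pi2 &&(m<0).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The modes $\sigma_0^G$ and $\sigma_0^R$ are the eastward and the westward Yanai waves. They have two zeros and no zero, respectively, for every $c$. For each $j\ge1$ and each $m\ne0$, exactly one Kelvin or gravity mode has $j$ zeros. These are the counts on which the conclusion of \cite{Perez} rests.
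\end{remark}

The next lemma prepares the use of the normal form \eqref{NF1}.

\begin{lemma}\label{apriori}
{\rm(i)} For the Kelvin mode and for all gravity modes, $\lambda-m^2>\sqrt{b^2+m^2}-b$.

{\rm(ii)} For the Kelvin mode, $d<0$.

{\rm(iii)} If $d>0$, then $Z_{a_1}$ has exactly $n$ zeros for the mode $\sigma_n^G$, and no zero for the mode $\sigma_0^R$.
\end{lemma}

\begin{proof}
(i) Choose $a$ so that $a\sigma=\sqrt{b^2+m^2}-b$. Then $\HH_a=t(m^2-\lambda+a\sigma)+a^2z^2$. With $x=(\sgn m)/\sigma$, formula \eqref{pole} gives
\[
\lim_{y\to+\infty}t^{-M/2}Z_a=1-\frac{1+x}{\sqrt{1+x^2}+x}>0 .
\]
So $\theta_a(+\infty)>-\frac\pi2$. If $\lambda-m^2\le a\sigma$, then $\HH_a\ge0$, and Lemma \ref{cross} gives $\Theta>-\frac\pi2$. This excludes the Kelvin and gravity modes.

(ii) Let $m>0$ and $d\ge0$. For large $y$ we have $h<0$, $\HH_{a_1}<0$ and $A>0$. So $e^{-\int A}Z_{a_1}$ increases to $0$, whence $Z_{a_1}<0$ and $\theta_{a_1}\in(-\pi,-\frac\pi2)$ for large $y$. Lemma \ref{cross} gives $\Theta<-\frac\pi2$, which excludes the Kelvin mode.

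(iii) We have $\theta_{a_1}'>0$ at every zero of $Z_{a_1}$. For large $y$, the angle $\theta_{a_1}$ lies in $(-\pi,-\frac\pi2)$ if $m>0$, and in $(-\frac\pi2,\frac\pi2)$ if $m<0$. The count follows from the value of $\Theta$.
\end{proof}

We end this section with the two modes that need a separate treatment.

\begin{proposition}\label{KY}
The Kelvin frequency $\sigma=\sigma^K$ satisfies
\begin{equation}\label{Kelvin}
\frac{m\sigma}{1+\sqrt{1+\sigma^2}}<c^2\sigma^2-m^2<\frac{m\sigma}{1+\sigma}.
\end{equation}
The westward Yanai frequency $\sigma=\sigma_0^R$ satisfies
\begin{equation}\label{Yanai}
M+1<\frac1\sigma<M+\sqrt{1+c^2\sigma^2},
\end{equation}
and for this mode $V$, $U$ and $h$ are positive on $(0,\infty)$.
\end{proposition}

\begin{proof}
The inequalities \eqref{Kelvin} are parts (i) and (ii) of Lemma \ref{apriori}.

For the Yanai mode we have $V>0$, and $h$ and $U$ vanish at $0$ and at $+\infty$. By \eqref{sysZ},
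\[
(t^{B/2}h)'=t^{B/2}(\sigma^2-z)V/\sigma .
\]
The right hand side must change sign on $(0,\infty)$, and it can do so only once, from positive to negative. Hence $h>0$.

In the same way, \eqref{eqU} shows that $q$ must change sign. Now $q$ is a concave function of $z$ and is positive at $z=1$. So it changes sign once, from negative to positive, and is negative at $z=0$. This gives $U>0$ and $B>M^2$, that is, $M\sigma<1$.

Finally, $D=h-\sigma\mu V$ vanishes at $0$ and at $+\infty$, and
\[
D'=\mu(B-g)D+\frac z\sigma\big[\sigma^2+c^2\sigma^4t-(1-M\sigma)^2\big]V .
\]
Since $B-g>0$, the integrating factor $\exp(-\int_0^y\mu(B-g))$ is bounded. So the bracket changes sign for $0<t<1$, which is \eqref{Yanai}.
\end{proof}

Both inequalities in \eqref{Kelvin} hold for all $c$. They may be compared with the uniform asymptotic approximation of Boyd and Zhou \cite{BZ}.

\section{Comparison with the spheroidal eigenvalues and corollaries.}

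When the coefficient $c^2$ in \eqref{Lnu} has to vary, we write $\chi_n(\nu,c^2)$. The eigenfunction $S_n$ has $n$ zeros and solves
\begin{equation}\label{Sn}
S_n''+\big[t(\chi_n(\nu)-c^2z)-\nu^2\big]S_n=0 .
\end{equation}
The number $\chi_n(\nu,c^2)-\nu^2$ is the $n$-th min-max value of
\[
\int\big(S'^2+\nu^2zS^2+c^2ztS^2\big)\,dy\Big/\int tS^2\,dy .
\]
Hence it is nondecreasing in $\nu$ and in $c^2$, and
\begin{equation}\label{scale}
\chi_n(\nu,xc^2)-\nu^2\le x\,\big(\chi_n(\nu,c^2)-\nu^2\big),\qquad x\ge1 .
\end{equation}
We also recall that $\chi_0(\nu)\ge\chi_0(\nu,0)=\nu(\nu+1)$.

\subsection{Sturm's theorem and two dilations.}

We use Sturm's theorem in the following form. Let $Y_1$, $Y_2$ be nonzero solutions of $Y_j''+Q_jY_j=0$ on an open interval, with $Q_2>Q_1$ except at isolated points. At each end, assume either that the Wronskian of $Y_1$ and $Y_2$ tends to $0$, or that the end is a regular point where $Y_1$ vanishes. If $Y_1$ has $n$ zeros in the interval, then $Y_2$ has at least $n+1$. Accordingly, strict inequalities between potentials are required below only for $y\ne0$.

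Call a function on $\mathbb R$ {\it admissible} if it is bounded and its derivative tends to $0$ at $\pm\infty$. The Wronskian of two admissible functions tends to $0$. The functions $S_n$ are admissible. For a Hough mode, \eqref{pole} shows that the function $Y$ of \eqref{NF0} is admissible when $\lambda<m^2$, and that the function $Y$ of \eqref{NF1} is admissible when $d>0$. Comparison with \eqref{Sn} gives at once the following lemma.

\begin{lemma}\label{sturm}
Let $Y$ be an admissible solution of $Y''+[t(\Lambda-c^2z+R)-\nu^2]Y=0$ with exactly $n$ zeros, and let $\gamma<c^2$. If $R<\alpha+\gamma z$, then $\Lambda+\alpha>\chi_n(\nu,c^2-\gamma)$. If $R>\alpha+\gamma z$, then $\Lambda+\alpha<\chi_n(\nu,c^2-\gamma)$.
\end{lemma}

In the next two lemmas, $\Lambda>0$, $c>0$ and $M\ge1$ are arbitrary numbers, and
\[
E=\Lambda-M^2,\qquad \kappa>0,\qquad k=\sqrt{1+\kappa}.
\]
The first one rests on the dilation of $\sin\varphi$, the second one on the dilation of $\tan\varphi$.

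\begin{lemma}\label{dil1}
Let $Y$ solve $Y''+[t(\Lambda-c^2z)-M^2-1+\rho]Y=0$ on $\mathbb R$ and have exactly $n$ zeros. Assume that $\kappa E\le2M^2$ and
\begin{equation}\label{cond1}
\rho>\kappa E-\kappa c^2z(2t+z+\kappa).
\end{equation}
Then $\Lambda<\chi_n(\sqrt{M^2+1})$.
\end{lemma}

\begin{proof}
As a function of $\mu$, $F=\sqrt t\,Y$ solves
\[
\frac{d^2F}{d\mu^2}+\Big(P(z)+\frac\rho{t^2}\Big)F=0,\qquad P(z)=\frac{E-c^2z}{1-z}-\frac{M^2z}{(1-z)^2}.
\]
Suppose that $\Lambda\ge\chi_n(\nu)$, where $\nu=\sqrt{M^2+1}$. Then $F_0=\sqrt t\,S_n$ solves an equation of the same type, with a potential at most $P(z)$. Since $\nu>1$, it vanishes at $\mu=\pm1$ together with its derivative. On $|\mu|<1/k$, the function $F_0(k\mu)$ has $n$ zeros and solves an equation with a potential at most $k^2P(k^2z)$.

Put $T=1-k^2z\in(0,1]$. Using $k^2t=T+\kappa$ and $t=T+\kappa z$, we find
\[
t^2\big[P(z)-k^2P(k^2z)\big]=-\kappa E+\kappa c^2z\Big(t+1+\frac\kappa T\Big)+\frac{\kappa z}{T}\Big(2M^2-\kappa E+\frac{\kappa M^2}{T}\Big).
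\]
The last term is nonnegative, and $t+1+\kappa/T\ge2t+z+\kappa$. So \eqref{cond1} gives $P(z)+\rho/t^2>k^2P(k^2z)$. By Sturm's theorem $F$ has at least $n+1$ zeros, a contradiction.
\end{proof}

\begin{lemma}\label{dil2}
Let $Y$ be an admissible solution of $Y''+[t(\Lambda-c^2z+R)-M^2]Y=0$ with exactly $n$ zeros. Assume that
\begin{equation}\label{cond2}
R<\kappa\Big[E-\frac12-(2k^2\Lambda+\kappa c^2)z-2c^2zt\Big].
\end{equation}
Then $\Lambda>\chi_n(M)$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\le\chi_n(M)$. Define $\xi(y)$ by $\sinh\xi=k\sinh y$, and put $T=1+\kappa z$. Then $\xi'=k/\sqrt T$ and $\tanh^2\xi=k^2z/T$. The function $(\xi')^{-1/2}S_n(\xi)$ is admissible and has $n$ zeros. By Liouville's transformation, it solves an equation whose potential is at least
\[
\frac{k^2\Lambda t}{T^2}-\frac{k^4c^2zt}{T^3}-\frac{k^2M^2}{T}-\frac{\kappa t(1-3z)}{2T}+\frac{3\kappa^2zt^2}{4T^2}.
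\]
The last two terms are half the Schwarzian derivative of $\xi$, and their sum is at least $-\kappa t/2$. For the other terms we use
\[
\frac1{T^2}\ge1-2\kappa z,\qquad \frac{k^2}T\le1+\kappa t,\qquad \frac{k^4}{T^3}\le(1+\kappa t)^2\le1+2\kappa t+\kappa^2 .
\]
So this potential is at least $t(\Lambda-c^2z)-M^2$ plus $t$ times the right hand side of \eqref{cond2}. It exceeds the potential of $Y$, and Sturm's theorem gives a contradiction.
\end{proof}

\subsection{Bounds for the gravity modes.}

We first record some estimates of $R_1$. Assume that $d>0$, and put
\begin{equation}\label{pk}
p=\frac{\beta^2}d,\qquad \kappa=\frac{\beta\sigma}{d},\qquad \Gamma=\frac{2\beta}\sigma+2p\Big(M+\frac\beta\sigma\Big).
\end{equation}
We have $w=p(1-zw)$ and $0\le zw<1$. Since $-\frac13\le(1-x)(1-3x)\le1$ on $[0,1]$, formula \eqref{R1} can be written
\begin{equation}\label{R1est}
R_1=(\sgn m)\,W+e,\qquad 2\beta\le W\le2\beta+\Gamma z,\qquad -\frac p3\le e\le p .
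\end{equation}
The identity $\beta\sigma M+\beta^2=M^2-\beta^2\sigma$ shows that
\[
\Gamma=\frac{2\beta}{\sigma d}\,(\lambda-a_1\sigma-\beta^2\sigma).
\]
Consequently
\begin{equation}\label{Gamma}
\Gamma<2\kappa c^2\quad\text{if }m>0,\qquad\quad \Gamma<2\kappa c^2+2p\quad\text{if }m<0 .
\end{equation}

\begin{theorem}\label{gravity}
For all $c>0$ we have
\begin{align}
\chi_n(\sqrt{m^2+1})&<\Lambda(\sigma_n^G)<\chi_n(m+1), && m>0,\ n\ge0,\label{east}\\
\chi_n(M-1)&<\Lambda(\sigma_n^G)<\chi_n(\sqrt{m^2+1}), && m<0,\ n\ge1.\label{west}
\end{align}
\end{theorem}

\begin{proof}
Let $m>0$. By Theorem \ref{zeros}, the $n+2$ zeros of $V$ lie in the band $\{g<0\}$. In this band $\lambda t/g<-1$, and the bracket in $R_0$ is at least $1$. So $tR_0<-1$. Suppose that $\Lambda\le\chi_n(\sqrt{m^2+1})$. Sturm's theorem, applied to \eqref{NF0} and \eqref{Sn} between the two extreme zeros of $V$, then gives $n+1$ zeros of $S_n$. This contradiction proves the lower bound in \eqref{east}.

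In particular $\Lambda>m(m+1)$. Since $\beta+\beta\sigma=M$, this gives
\begin{equation}\label{deast}
d>B+\beta\qquad(m>0).
\end{equation}
For $m<0$, Lemma \ref{apriori}(i) gives
\begin{equation}\label{dwest}
d>\lambda-M^2>B+\max(B,M)\qquad(m<0).
\end{equation}
In both cases $d>\beta$, so that $p<\beta$. By \eqref{R1est}, $R_1$ has the sign of $m$. By Lemma \ref{apriori}(iii), the solution $Y$ of \eqref{NF1} has $n$ zeros. Lemma \ref{sturm} now gives the upper bound in \eqref{east} and the lower bound in \eqref{west}.

It remains to prove the upper bound in \eqref{west}. For $m<0$, equation \eqref{NF1} has the form required in Lemma \ref{dil1}, with $\rho=2M+tR_1$. We have $2M-2\beta t=2\beta\sigma+2\beta z$. So \eqref{R1est}, \eqref{Gamma} and $p<\beta$ give
\[
\rho\ge2\beta\sigma-\frac p3-2\kappa c^2zt .
\]
By \eqref{dwest}, $E=\lambda-M^2+B<\frac32d$ and $p<\beta M/(2B)=\frac12\beta\sigma$. Hence
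\[
\kappa E<\tfrac32\beta\sigma<2M^2,\qquad\quad 2\beta\sigma-\tfrac p3>\tfrac{11}6\beta\sigma>\kappa E .
\]
So Lemma \ref{dil1} applies, with the number $\kappa$ of \eqref{pk}.
\end{proof}

\subsection{Bounds for the Rossby modes.}

In this subsection $m<0$. When $\lambda<M^2$, we put
\[
r=\frac\lambda{M^2}=\frac{c^2}{B^2},\qquad s=\frac1{1-r},\qquad E=\Lambda-M^2=B-\frac{M^2}s .
\]
The remainder in \eqref{NF0} becomes
\begin{equation}\label{R0}
R_0=\frac r{1-rt}\Big(1-2Bz-\frac{3z}{1-rt}\Big),\qquad\text{where}\quad \frac1{1-rt}=\frac s{1+rsz}\in[1,s].
\end{equation}

\begin{lemma}\label{small}
For the modes $\sigma_n^R$ with $n\ge1$, we have $r<\frac15$ and $E>\max(\frac52c,\frac{19}4)$.
\end{lemma}

\begin{proof}
We start with a lower bound for $\chi_1(M)$. Let $\alpha>0$ solve $\alpha^2+(2M+5)\alpha=c^2$, and let $f=\mu\,t^{M/2}e^{-\alpha z/2}$. A direct computation gives
\[
\mathcal L_Mf=\big[(M+1)(M+2)+3\alpha+\alpha^2z^2\big]f .
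\]
The function $fS_1$ has a constant sign. Integrating against $S_1$, we get
\[
\chi_1(M)\ge(M+1)(M+2)+3\alpha= M^2+3\sqrt{c^2+(M+\tfrac52)^2}-\tfrac{11}2 .
\]
By the Cauchy--Schwarz inequality, $3\sqrt{c^2+49/4}\ge\frac52c+\frac74\sqrt{11}$. Therefore
\begin{equation}\label{chi1}
\chi_1(M)-M^2\ge\max\big(\tfrac52c+\tfrac3{10},\ 5\big).
\end{equation}

By \eqref{R0}, $R_0<rs\le\frac14$ for $y\neq0$ whenever $r\le\frac15$. Consider the value $\sigma_*$ for which $r=\frac15$. For this value,
\[
\Lambda+\tfrac14=\sqrt5\,c+\tfrac15M^2+\tfrac14<\chi_1(M).
\]
If $V$ had a last zero $y_0\ge0$, Sturm's theorem would give a zero of $S_1$ in $(y_0,\infty)$, which is impossible. So $\Theta(\sigma_*)<\frac\pi2$. As $\Theta$ decreases, $\sigma_n^R<\sigma_*$ for $n\ge1$, that is, $r<\frac15$. For these modes, Lemma \ref{sturm} gives $\Lambda+\frac14>\chi_n(M)\ge\chi_1(M)$, and we conclude by \eqref{chi1}.
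\end{proof}

\begin{theorem}\label{rossby}
For all $c>0$, $m<0$ and $n\ge0$, we have
\begin{equation}\label{ros}
\chi_n(M)<\Lambda(\sigma_n^R)<\chi_n(\sqrt{m^2+1}).
\end{equation}
\end{theorem}

\begin{proof}
Let $n\ge1$. By Lemma \ref{small}, $s<\frac54$ and $rs<\frac14$.

For the lower bound we apply Lemma \ref{dil2} to \eqref{NF0}, with $\kappa=rs/(E-\frac12)<\frac1{17}$. By \eqref{R0}, $R_0<rs-2rBz$. The right hand side of \eqref{cond2} is at least $rs-2\kappa k^2(\Lambda+c^2)z$. So it suffices to check that
\[
k^2s\,(\Lambda+c^2)\le B\,(E-\tfrac12).
\]
We have $k^2s<\frac43$. Since $E>0$, we have $M^2<sB$, and so $\Lambda=B+rM^2<\frac54B$. Also $c^2<\frac4{25}E^2<\frac4{25}EB$. The left hand side is thus less than $B(\frac53+\frac{16}{75}E)$. This is less than $B(E-\frac12)$, because $E>\frac{19}4$.

For the upper bound we apply Lemma \ref{dil1} to \eqref{NF0}. Here
\[
\rho=1+tR_0=\frac1{1-rt}-\frac{2rBzt}{1-rt}-\frac{3rzt}{(1-rt)^2}\ \ge\ s-4rs^2z-2rsBzt .
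\]
Choose $\kappa=s/B$. Then
\[
\kappa E=s-\frac{M^2}B<2M^2,\qquad \kappa c^2=rsB,\qquad \kappa^2c^2=rs^2 ,
\]
and therefore
\[
\rho-\kappa E+\kappa c^2z(2t+z+\kappa)\ \ge\ \frac{M^2}B-3rs^2z+rsBz^2 .
\]
This quadratic polynomial is positive if $9rs^3<4M^2$. The condition holds, since $9rs^3<\frac95(\frac54)^3<4$. So \eqref{cond1} is satisfied.

Now let $n=0$. Differentiating the last equation of \eqref{sys} and using \eqref{eqU}, we get
\[
V''+\big[t(\Lambda-c^2z)-m^2\big]V=2\sigma c^2\mu th .
\]
Since $\sigma c^2th=mU-V'$, the function $\widetilde V=V/\sqrt t$ satisfies
\[
\widetilde V''+\big[t(\Lambda-c^2z)-m^2-1\big]\widetilde V=2m\mu U/\sqrt t .
\]
Both $V$ and $\widetilde V$ are positive and admissible. By Proposition \ref{KY} and parity, the first right hand side is positive for $y\ne0$, and the second one is negative. We integrate the first equation against the positive eigenfunction $S_0$ of order $M$, and the second one against the positive eigenfunction $S_0$ of order $\sqrt{m^2+1}$. This gives \eqref{ros}.
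\end{proof}

\begin{remark}
These inequalities locate the frequencies themselves. For $m>0$, the function $\Lambda(\sigma)$ is increasing. For $m<0$, it is convex, with its minimum at $2\lambda=B$. The gravity modes lie on the increasing branch, since $\lambda>2B$ by \eqref{dwest}. The Rossby modes with $n\ge1$ lie on the decreasing branch, since $\lambda=rM^2<B/4$. For the westward Yanai mode, \eqref{ros} is complemented by \eqref{Yanai}.
\end{remark}

\subsection{Uniform error bounds for the spheroidal approximation.}

We now estimate the error made when the order is taken to be an integer.

\begin{theorem}\label{err}
For all $c>0$, and for all $m$ and $n$ for which the modes are defined,
\[
0<\Lambda(\sigma_n^R)-\chi_n(M)<3,\qquad\quad 0<(\sgn m)\big(\chi_n(|m+1|)-\Lambda(\sigma_n^G)\big)<6M .
\]
\end{theorem}

\begin{proof}
The lower bounds are contained in Theorems \ref{gravity} and \ref{rossby}.

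\smallskip
{\it Rossby modes, $n\ge1$.} By \eqref{R0}, $R_0>-xc^2z$ with $x=2s/B+3s^2/B^2$. Lemma \ref{sturm} and \eqref{scale} give
\[
\Lambda-\chi_n(M)<x\big(\chi_n(M)-M^2\big)<xE\le x\Big(B-\frac1s\Big)<2s+\frac{3s^2-2}B .
\]
By \eqref{ros} and \eqref{chi1}, $E>5$, so that $B>\frac{29}5$. Since $s<\frac54$, the last bound is less than $\frac52+\frac{43}{16}\cdot\frac5{29}<3$.

\smallskip
{\it Rossby mode, $n=0$.} Write the positive eigenfunction of order $M$ as $S_0=t^{M/2}f$. Then
\[
\frac d{d\mu}\Big(t^{M+1}\frac{df}{d\mu}\Big)=t^M\big(M(M+1)+c^2z-\chi_0(M)\big)f .
\]
The function $t^{M+1}df/d\mu$ vanishes at $0$ and at $1$, and its derivative changes sign once, from negative to positive. So $f$ decreases on $(0,1)$. We use $S_0$ as a test function for the order $\sqrt{M^2+1}$, and then Chebyshev's integral inequality:
\[
\chi_0(\sqrt{M^2+1})-\chi_0(M)\le\frac{\int t^{M-1}f^2\,d\mu}{\int t^Mf^2\,d\mu}\le\frac{\int t^{M-1}d\mu}{\int t^M\,d\mu}=\frac{2M+1}{2M}<3 .
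\]
We conclude by \eqref{ros}.

\smallskip
{\it Gravity modes.} Put $\nu=|m+1|$, and let $\kappa$ be as in \eqref{pk}. Recall that $p<\beta$.

If $m<0$, then \eqref{R1est} and \eqref{Gamma} give $R_1>-\frac{13}3\beta-2\kappa c^2z$. By \eqref{west} and \eqref{dwest},
\[
\chi_n(\nu)-\nu^2<\lambda-M^2+B+2M<3d .
\]
So Lemma \ref{sturm} and \eqref{scale} give
\[
\Lambda-\chi_n(\nu)<\tfrac{13}3\beta+2\kappa\big(\chi_n(\nu)-\nu^2\big)<\tfrac{13}3\beta+6\beta\sigma<6M .
\]

If $m>0$ and $\sigma\ge1$, then $B\le M$ and $\beta\le M/2$. By \eqref{R1} and $zw<1$, we have $R_1<2B+2(M+\beta)+\beta<6M$, and Lemma \ref{sturm} gives the result.

If $m>0$ and $\sigma<1$, then \eqref{deast} gives $\kappa<\sigma^2/(1+2\sigma)<\frac13$. We have $R_1<3\beta+2\kappa c^2z$. So Lemma \ref{sturm} and \eqref{scale} give
\[
\Lambda+3\beta-\nu^2>(1-2\kappa)\big(\chi_n(\nu)-\nu^2\big).
\]
The left hand side equals $d+2\beta-B-M-1$, which is less than $d$. Hence
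\[
\chi_n(\nu)-\Lambda<3\beta+\frac{2\kappa d}{1-2\kappa}<3\beta+6\beta\sigma<6M .\qedhere
\]
\end{proof}

Since $\Lambda>m^2$ for gravity modes, the relative error in Theorem \ref{err} is less than $6/\sqrt\Lambda$ for these modes. It is less than $3/\Lambda$ for Rossby modes. Both bounds are uniform in $c$ and $m$. We do not claim that the constants $3$ and $6$ are optimal.

In quasi-geostrophic theory the term $c^2\sigma^2$ is dropped from $\Lambda$. Lemma \ref{small} shows that this term is less than $m^2/5$ when $n\ge1$, and we obtain the following.

\begin{corollary}
For all $c>0$, $m<0$ and $n\ge1$,
\[
\chi_n(|m|)-\frac{m^2}5<\frac{|m|}{\sigma_n^R}<\chi_n(|m|)+3 .
\]
\end{corollary}

\section{The end points of the bounds: slow and fast rotation.}

In this section $m$ and $n$ are fixed. Since $\chi_n(\nu)-\nu^2$ is nondecreasing in $\nu$, we have $\chi_n(\nu_2)-\chi_n(\nu_1)\ge\nu_2^2-\nu_1^2$ for $\nu_2\ge\nu_1$. So the two propositions below show that none of the six orders in \eqref{main} can be improved, for any $m$ and $n$.

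\subsection{The frequencies when $c\to0$.}

\begin{proposition}
As $c\to0$, we have $\Lambda(\sigma_n^G)-\chi_n(|m+1|)\to0$ and $\Lambda(\sigma_n^R)-\chi_n(|m|)\to0$.
\end{proposition}

\begin{proof}
For a gravity mode, $\lambda>m^2$, so that $\sigma\to\infty$. Then $\beta$, $p$ and $\Gamma$ tend to $0$, and $R_1\to0$ uniformly by \eqref{R1est}. For a Rossby mode, $\sigma\le\sigma_0^R<\frac12$ by \eqref{Yanai}. Then $r=c^2\sigma^2/M^2$ and $rB=c^2\sigma/M$ tend to $0$, and $R_0\to0$ uniformly by \eqref{R0}. In both cases we conclude by Lemma \ref{sturm}.
\end{proof}

\subsection{The frequencies when $c\to\infty$.}

Put $N=2n+1$. For integer $\nu$, it is classical \cite[\S30.9(i)]{DLMF} that
\begin{equation}\label{asy}
\chi_n(\nu,c^2)=Nc+\nu^2-\frac{N^2+5}8+O(c^{-1}),\qquad c\to\infty .
\end{equation}
By the monotonicity of $\chi_n(\nu)-\nu^2$, the same formula holds for every real $\nu\ge0$.

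\begin{proposition}
As $c\to\infty$, both $\sigma=\sigma_n^G$ and $\sigma=\sigma_n^R$ satisfy
\begin{equation}\label{fast}
\Lambda(\sigma)=\chi_n(\sqrt{m^2+1})+O(c^{-1/2})=Nc+m^2+1-\frac{N^2+5}8+O(c^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{main} and \eqref{asy}, $\Lambda=Nc+O(1)$.

Consider first a gravity mode or the mode $\sigma_0^R$. We claim that $\lambda$ is of exact order $c$. For $m>0$ we have $\Lambda<\lambda<\Lambda+c$, because $b=mc/\sqrt\lambda<c$. For a gravity mode with $m<0$, \eqref{dwest} gives $\frac23\Lambda<\lambda<\Lambda$. For $\sigma_0^R$ we have $\lambda<\Lambda$, and $(M+1)\sigma+c\sigma^2>1$ by \eqref{Yanai}. This proves the claim.

So $d$ is positive and of order $c$, and $\sigma$ is of order $c^{-1/2}$. By \eqref{R1est},
\[
|R_1-2m|<Cc^{-1/2}+Cc^{1/2}z .
\]
By Lemmas \ref{apriori}(iii) and \ref{sturm}, the number $\Lambda+2m$ lies between $\chi_n(|m+1|,c^2-Cc^{1/2})$ and $\chi_n(|m+1|,c^2+Cc^{1/2})$, up to an error $O(c^{-1/2})$. Now \eqref{fast} follows from \eqref{asy}.

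Consider next $\sigma_n^R$ with $n\ge1$. The upper bound in \eqref{fast} is given by Theorem \ref{rossby}. For the lower bound, let $K>0$ be a constant and put
\[
\tilde c^2=c^2-K,\qquad \widetilde\Lambda=\Lambda-1+\frac Kc,\qquad \widetilde R=R_0+1-\frac Kc-Kz .
\]
Equation \eqref{NF0} is unchanged when $(c,\Lambda,R_0)$ is replaced by $(\tilde c,\widetilde\Lambda,\widetilde R)$. Since $(1+rsz)^{-1}\ge t$, formula \eqref{R0} gives
\[
\widetilde R\le s-\frac Kc-Kz-2rsBzt .
\]
Take $\kappa=rsB/\tilde c^2=(s/B)(c/\tilde c)^2$. We have $B>\sqrt5\,c$ and $\widetilde\Lambda=B+O(1)$. So there is a constant $C$, independent of $K$, such that for large $c$ the right hand side of \eqref{cond2}, written for $\tilde c$ and $\widetilde\Lambda$, is at least
\[
s-\frac Cc-Cz-2rsBzt .
\]
If $K>C$, Lemma \ref{dil2} gives $\widetilde\Lambda>\chi_n(M,c^2-K)$. By \eqref{asy}, this means that $\Lambda>\chi_n(\sqrt{m^2+1})-O(c^{-1})$.
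\end{proof}

Formula \eqref{fast} gives the constant by which Matsuno's relation \eqref{Lambda} has to be corrected on the sphere. For Rossby modes with $n\ge1$, solving it for $c\sigma$ gives
\[
c\sigma=\frac MN+\Big(\frac{N^2-3}{8N}-\frac{m^2(N^2-1)}{N^3}\Big)\sigma+o(\sigma),
\]
in agreement with the perturbation series of Townsend \cite{Townsend}.

\begin{thebibliography}{99}

\bibitem{BK} A. Bonami and A. Karoui, Uniform approximation and explicit estimates for the prolate spheroidal wave functions, {\it Constr. Approx.} {\bf 43} (2016), 15--45.

\bibitem{BZ} J. P. Boyd and C. Zhou, Uniform asymptotics for the linear Kelvin wave in spherical geometry, {\it J. Atmos. Sci.} {\bf 65} (2008), 655--660.

\bibitem{DMV} P. Delplace, J. B. Marston and A. Venaille, Topological origin of equatorial waves, {\it Science} {\bf 358} (2017), 1075--1077.

\bibitem{Dickinson} R. E. Dickinson, On the exact and approximate linear theory of vertically propagating planetary Rossby waves forced at a spherical lower boundary, {\it Mon. Weather Rev.} {\bf 96} (1968), 405--415.

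\bibitem{Homer} M. S. Homer, Boundary value problems for the Laplace tidal wave equation, {\it Proc. R. Soc. Lond. A} {\bf 428} (1990), 157--180; see also {\it J. London Math. Soc.} (2) {\bf 45} (1992), 79.

\bibitem{Hough} S. S. Hough, On the application of harmonic analysis to the dynamical theory of the tides, II, {\it Phil. Trans. R. Soc. Lond. A} {\bf 191} (1898), 139--185.

\bibitem{Iga} K. Iga, Transition modes of rotating shallow water waves in a channel, {\it J. Fluid Mech.} {\bf 294} (1995), 367--390.

\bibitem{LH65} M. S. Longuet-Higgins, Planetary waves on a rotating sphere, II, {\it Proc. R. Soc. Lond. A} {\bf 284} (1965), 40--68.

\bibitem{LH68} M. S. Longuet-Higgins, The eigenfunctions of Laplace's tidal equations over a sphere, {\it Phil. Trans. R. Soc. Lond. A} {\bf 262} (1968), 511--607.

\bibitem{Margules} M. Margules, Luftbewegungen in einer rotierenden Sph\"aroidschale, II, {\it Sitzungsber. Kais. Akad. Wiss. Wien} {\bf 102} (1893), 11--56.

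\bibitem{Matsuno} T. Matsuno, Quasi-geostrophic motions in the equatorial area, {\it J. Meteorol. Soc. Japan} {\bf 44} (1966), 25--43.

\bibitem{Miles} J. W. Miles, Asymptotic eigensolutions of Laplace's tidal equation, {\it Proc. R. Soc. Lond. A} {\bf 353} (1977), 377--400.

\bibitem{Muller} D. M\"uller, Tidal theory of the thermal wind, arXiv:physics/0206085 (2002).

\bibitem{MKO} D. M\"uller, B. G. Kelly and J. J. O'Brien, Spheroidal eigenfunctions of the tidal equation, {\it Phys. Rev. Lett.} {\bf 73} (1994), 1557--1560.

\bibitem{MO} D. M\"uller and J. J. O'Brien, Shallow water waves on the rotating sphere, {\it Phys. Rev. E} {\bf 51} (1995), 4418--4431.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Osipov} A. Osipov, Certain inequalities involving prolate spheroidal wave functions and associated quantities, {\it Appl. Comput. Harmon. Anal.} {\bf 35} (2013), 359--393.

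\bibitem{Paldor} N. Paldor, {\it Shallow Water Waves on the Rotating Earth}, Springer, 2015.

\bibitem{Perez} N. Perez, A. Leclerc, G. Laibe and P. Delplace, Topology of shallow-water waves on the rotating sphere, arXiv:2404.07655 (2024).

\bibitem{STS} W. H. Schubert, R. K. Taft and L. G. Silvers, Shallow water quasi-geostrophic theory on the sphere, {\it J. Adv. Model. Earth Syst.} {\bf 1} (2009).

\bibitem{Townsend} R. H. D. Townsend, Improved asymptotic expressions for the eigenvalues of Laplace's tidal equations, {\it Mon. Not. R. Astron. Soc.} {\bf 497} (2020), arXiv:2006.12596.

\bibitem{Verkley} W. T. M. Verkley, A balanced approximation of the one-layer shallow-water equations on a sphere, {\it J. Atmos. Sci.} {\bf 66} (2009), 1735--1748.

\end{thebibliography}
\end{document}
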